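\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ltw}{\mathcal L_{\rm tw}}
\newcommand{\Stw}{S_{\rm tw}}
\newcommand{\ddet}{\mathfrak d_{\rm det}}
\newcommand{\dstc}{\mathfrak d_{\rm stc}}

\title{Convex Lyapunov Functions and Metastability of Planar Waves in Stochastic Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of van den Bosch and Hupkes on the metastability of planar travelling waves on $\R^d$, $d\ge2$, under multiplicative noise of strength $\sigma$. The one-dimensional flow near the wave has two convex Lyapunov functions that bound the neutral mode from either side. Evaluated on cross-sections of the solution, they are subsolutions of a stochastic heat equation in the transverse variable, and linear estimates complete the proof. The argument also gives longer timescales: the exponent of $\sigma^{-1}$ is doubled for $2\le d\le4$, and times of order $\exp(c\sigma^{-2})$ are reached for $d=5$.
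\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the stochastic reaction-diffusion system
\begin{equation}\label{eq:u}
\dd u=[\Delta u+f(u)]\,\dd t+\sigma g(u)\,\dd W^Q_t
\end{equation}
for $u=u(x,y,t)\in\R^n$, where $(x,y)\in\R\times\R^{d-1}$ and $d\ge2$. For $\sigma=0$ the system is assumed to have a planar wave $\Phi_0(x-c_0t)$ that is spectrally stable in one dimension, and the noise is localised in $y$. Van den Bosch and Hupkes \cite[Thm.~1.1]{BH} showed that solutions starting near this wave are very likely to follow it for a long time. We give a simpler proof, which yields the following stronger statement under the same hypotheses.

\begin{theorem}[see \S\ref{sec:main}]\label{thm:main}
Let $k>d/2+1$ be an integer and assume \textnormal{(Hf)}, \textnormal{(HTw)}, \textnormal{(HgQ)} and \textnormal{(H$L^1$)}. There exist $0<\kappa\le\frac12$ and $\delta_\eta>0$ such that, for all $0<\eta<\delta_\eta$, $\sigma>0$ and $0\le r\le1$, the solution of \eqref{eq:u} with initial condition $\|u(0)-\Phi_0\|_{H^k}^2\le\kappa\eta$ satisfies
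\begin{equation}\label{eq:main}
\mathbb P\Big(\sup_{0\le t\le T(\eta/\sigma^2,r)}\|u(t)-\Phi_0(\cdot-c_0t)\|_{H^k}^2>\eta\Big)\le2\exp\Big(-\frac{\kappa\eta^r}{\sigma^{2r}}\Big),
\end{equation}
where
\begin{equation}\label{eq:T}
T(\chi,r)=\begin{cases}\exp(\kappa\chi),&d\ge5,\\ \chi^{4(1-r)/(5-d)},&2\le d\le4.\end{cases}
\end{equation}
\end{theorem}

In \cite[Thm.~1.1]{BH} the probability bound is $8\exp(-\kappa_b\chi^r/4)$, with $\chi=\eta/\sigma^2$ and $0<r\le1$, and the timescales are
\begin{equation}\label{eq:TBH}
\exp(\kappa_c\chi)\ \ (d>5),\qquad \exp\big(\kappa_c\chi^{\frac12\min\{2/3,1-r\}}\big)\ \ (d=5),\qquad \kappa_c(r\chi)^{2(1-r)/(5-d)}\ \ (d\le4).
\end{equation}
That theorem follows from ours with $\kappa_b=4\kappa$ and $\kappa_c=\kappa$. Indeed, for $\chi\ge1$ the times \eqref{eq:TBH} do not exceed \eqref{eq:T}, and for $\chi<1$ the probability bound exceeds one. The initial conditions allowed in \cite[\S2.4]{BH} have the form $\Phi_0(x-\theta_0(y))+v_0$, with $\|\theta_0\|_{H^k}^2+\|v_0\|_{H^k}^2$ below a small multiple of $\eta$. They satisfy our condition by \eqref{eq:shift}.

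\paragraph{Deterministic setting}
Transverse diffusion destroys the spectral gap of the one-dimensional problem, and the translational mode decays only at the rate $t^{-(d-1)/4}$. Kapitula \cite{Kap} proved stability for all $d\ge2$ by writing the solution as $\Phi_0(x-c_0t-\theta(y,t))$ plus a remainder $v$, and exploiting the faster decay of $\nabla_y\theta$ and $v$. Nonlocalised perturbations have been treated for the Allen--Cahn equation by Matano, Nara and Taniguchi \cite{MNT}, using sub- and supersolutions, and recently for systems by de Rijk and van Winden \cite{dRvW}, using the Cole--Hopf transform.

\paragraph{Stochastic setting}
The proof in \cite{BH} combines Kapitula's decomposition with the methods of Hamster and Hupkes \cite{HH}. It derives a coupled stochastic system for $(v,\theta)$, estimates its nonlinearities in $H^k$, solves it in a critical variational framework and transforms back to \eqref{eq:u}. The argument is then closed with weighted maximal regularity estimates for four types of convolution. We need none of these steps.

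\paragraph{Convexity}
Let $z$ be the difference between $u$ and the wave in the co-moving frame. We regard $z(t,y)$ as an element of $L^2(\R;\R^n)$, so that
\[
\dd z=[\Delta_yz+\mathcal A(z)]\,\dd t+\text{noise},
\]
where $\mathcal A$ is the vector field of the one-dimensional problem. Suppose that a function $V$ on $L^2(\R;\R^n)$ is convex and does not increase along $\mathcal A$. Then
\[
DV(z)[\Delta_yz+\mathcal A(z)]\le\Delta_yV(z),
\]
so $V(z)$ is a subsolution of the scalar heat equation, up to the noise and its It\^o correction. We construct two such functions $V_\pm$ whose derivatives at zero are plus and minus the coefficient of the neutral mode. A convex function lies above its tangent, so the neutral mode is trapped between solutions of linear heat equations. The other modes are exponentially damped.

The ingredients have a history. The compatibility of convexity with equal diffusion underlies the invariant regions of Weinberger \cite{Wei} and of Chueh, Conley and Smoller \cite{CCS}. We use it with the whole one-dimensional equation in the role of the kinetics. Our functions have the form $\pm\theta+\text{quadratic}$, and the quadratic part absorbs gradient terms much as the Cole--Hopf transform does in \cite{dRvW}. The phase $\theta$ is defined by a standard orthogonality condition, compare \cite{IM}, and approximates the isochronal phase of \cite{AM}. To our knowledge these ideas have not been combined in this way before.

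\paragraph{Timescales}
The times \eqref{eq:TBH} are limited by a term of size $\|v\|\|\theta\|$ in the phase equation, and it is argued in \cite[\S1]{BH} that they are intrinsic. That term disappears when the adjoint eigenfunction is translated together with the wave; see \eqref{eq:dots}. In terms of $\sigma$, the times \eqref{eq:T} with $r=0$ are those that \cite[\S1]{BH} predicts in its absence. We do not prove that they are optimal. We also make no claim about unequal diffusion coefficients, for which the convexity argument breaks down.

\paragraph{Organisation}
In \S\ref{sec:main} we state the hypotheses and reduce Theorem~\ref{thm:main} to a pathwise bound. The functions $V_\pm$ are built in \S\ref{sec:convex} and applied in \S\ref{sec:evol}. A tail estimate follows in \S\ref{sec:sup}, and the pathwise bound is proved in \S\ref{sec:stab}. Appendix~\ref{sec:app} states the standard inequalities that we use. No result of \cite{BH} enters the proof.

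\section{Main results}\label{sec:main}

Fix an integer $k>d/2+1$. We write $L^p$ and $H^m$ for spaces of functions on $\R^d$, and add a subscript $x$ or $y$ for functions on $\R$ or $\R^{d-1}$. The inner product of $L^2_x$ is $\langle\cdot,\cdot\rangle$, and $T_\gamma w=w(\cdot-\gamma)$ is the shift in $x$. The constants $C,c>0$ may change from line to line. They depend only on $d$, $k$ and the data in the hypotheses below.

\subsection{Deterministic assumptions}

\begin{itemize}
\item[(Hf)] The function $f\in C^{k+2}(\R^n;\R^n)$ has locally Lipschitz derivatives up to order $k+2$ and vanishes at two points $u_\pm$, which may coincide.
\item[(HTw)] The profile $\Phi_0\in C^2(\R;\R^n)$ solves $\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $|\Phi_0-u_\pm|+|\Phi_0'|$ decays exponentially as $x\to\pm\infty$. Zero is an algebraically simple eigenvalue of
\[
\Ltw=\partial_x^2+c_0\partial_x+Df(\Phi_0):H^2_x\to L^2_x,
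\]
and the remaining spectrum lies in $\{\operatorname{Re}\lambda<-2\beta\}$ for some $\beta>0$.
\end{itemize}
Let $\psi$ span the kernel of the adjoint of $\Ltw$, normalised by $\langle\Phi_0',\psi\rangle=1$. The differential equations for $\Phi_0'$ and $\psi$ show that both lie in $H_x^{k+3}$. We write
\[
Pw=\langle w,\psi\rangle\Phi_0',\qquad P^\perp=I-P,
\]
and denote the semigroups generated by $\Ltw$ and $\Delta_y$ by $\Stw$ and $S_H$.

\subsection{Stochastic assumptions}

Let $Q$ be a bounded, symmetric, non-negative operator on a separable Hilbert space $\mathcal W$. Let $W^Q_t=\sum_j\beta_j(t)\xi_j$ be the associated cylindrical Wiener process, where $(\xi_j)$ is an orthonormal basis of $\mathcal W_Q=Q^{1/2}\mathcal W$ and the $\beta_j$ are independent Brownian motions. We write $HS(\mathcal H)$ for the Hilbert--Schmidt operators from $\mathcal W_Q$ to $\mathcal H$. The following conditions are imposed for all $\gamma\in\R$ and all $v,w$ in the unit ball of $H^k$.
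\begin{itemize}
\item[(HgQ)] We have $\|g(T_\gamma\Phi_0+v)\|_{HS(H^k)}\le C$ and
\[
\|g(T_\gamma\Phi_0+v)-g(T_\gamma\Phi_0+w)\|_{HS(H^k)}\le C\|v-w\|_{H^k}.
\]
\item[(H$L^1$)] We have $\sum_j\|(g(T_\gamma\Phi_0+v)\xi_j)^\top T_\gamma\psi\|_{L^1}^2\le C$.
\end{itemize}
As in \cite{BH}, measurability in $\gamma$ is understood. These conditions are implied by those in \cite[\S2.2]{BH}, which also contain a commutation relation that we do not need.

\subsection{Characterisation of solutions}

The perturbation $z(t)=T_{-c_0t}u(t)-\Phi_0$ has the same $H^k$-norm as $u(t)-\Phi_0(\cdot-c_0t)$. In this variable \eqref{eq:u} reads
\begin{equation}\label{eq:z}
\dd z=[\Delta z+c_0\partial_xz+F(z)]\,\dd t+\sigma G(t,z)\,\dd W^Q_t,\qquad z(0)=z_0\in H^k,
\end{equation}
where
\[
F(z)=f(\Phi_0+z)-f(\Phi_0),\qquad G(t,z)=T_{-c_0t}\,g\big(T_{c_0t}(\Phi_0+z)\big).
\]
Our statements concern the first exit of $z$ from a small ball in $H^k$. We may therefore compose $F$ and $G(t,\cdot)$ with the radial retraction onto the unit ball, which makes them bounded and globally Lipschitz by \eqref{eq:F} and (HgQ). The classical variational theory \cite[Thm.~4.2.4]{LR}, for the triple $H^{k+1}\subset H^k\subset H^{k-1}$, then gives a unique adapted solution with paths in
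\begin{equation}\label{eq:reg}
C([0,T];H^k)\cap L^2(0,T;H^{k+1})\qquad\text{for all }T>0.
\end{equation}
It satisfies \eqref{eq:z} as an It\^o equation in $H^{k-1}$. Analytically weak solutions with continuous paths in $H^k$ are mild solutions \cite[Ch.~6]{DPZ}, and these are unique. Thus $z$ agrees with every such solution, including the one constructed in \cite{BH}, until it leaves the unit ball.

\subsection{Pathwise bounds and tail estimates}

Put $\mu=(d-1)/4$ and
\[
\ddet(T)=\int_0^T(1+t)^{-\mu}\,\dd t,\qquad \dstc(T)=\int_0^T(1+t)^{-2\mu}\,\dd t.
\]
For $0<\delta\le1$ define the stopping time $\tau=\inf\{t\ge0:\|z(t)\|_{H^k}\ge\delta\}$.

\begin{theorem}[see \S\ref{sec:stab}]\label{thm:path}
Under the hypotheses of Theorem~\ref{thm:main} there exist $0<\delta\le1$ and $K\ge1$ with the following property. If $\|z_0\|_{H^k}<\delta$, $\sigma>0$ and $T\ge1$, then almost surely
\begin{equation}\label{eq:path}
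\sup_{t\le\tau\wedge T}\|z(t)\|_{H^k}\le K\Big[\|z_0\|_{H^k}+\sigma^2\ddet(T)+\sigma\,\dstc(T)^{1/2}\,Y_T\Big],
\end{equation}
where the random variable $Y_T\ge0$ satisfies $\mathbb P(Y_T>\lambda)\le KTe^{-\lambda^2}$ for all $\lambda>0$.
\end{theorem}

Prefactors in probability bounds can be reduced by taking roots. If $0\le p\le1$ and $m,T\ge1$, then $p\le p^{1/m}$, and so
\begin{equation}\label{eq:root}
p\le2^mTe^{-\lambda}\quad\Longrightarrow\quad p\le2Te^{-\lambda/m}.
\end{equation}

\begin{corollary}\label{cor:tail}
There exists $0<\kappa_0\le1$ such that
\begin{equation}\label{eq:tail}
\mathbb P\Big(\sup_{t\le T}\|z(t)\|_{H^k}^2>\eta\Big)\le2T\exp\Big(-\frac{\kappa_0\eta}{\sigma^2\dstc(T)}\Big)
\end{equation}
whenever $0<\eta<\delta^2$, $T\ge1$, $\|z_0\|_{H^k}^2\le\kappa_0\eta$ and $\sigma^2\ddet(T)\le\sqrt{\kappa_0\eta}$.
\end{corollary}

\begin{proof}
On the event in \eqref{eq:tail}, the left-hand side of \eqref{eq:path} exceeds $\sqrt\eta$, because $\sqrt\eta<\delta$. If $\kappa_0\le(4K)^{-2}$, this forces $\sigma\,\dstc(T)^{1/2}Y_T>\sqrt\eta/(2K)$. Now use the tail bound for $Y_T$ and \eqref{eq:root}.
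\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\chi=\eta/\sigma^2$ and $T=T(\chi,r)$, and let $p$ be the probability in \eqref{eq:main}. We take $\kappa\le\kappa_0/2$ and $\delta_\eta=\min\{\delta^2,\kappa_0/16\}$. For $\chi<1$ the claim is trivial, since $2e^{-\kappa}\ge1$. So let $\chi\ge1$, which gives $T\ge1$. In both cases below we have $\ddet(T)\le4\chi$. Hence $\sigma^2\ddet(T)\le4\eta\le\sqrt{\kappa_0\eta}$, and Corollary~\ref{cor:tail} applies.

\emph{Case $d\ge5$.} Here $\ddet(T)\le\log(1+T)\le2\chi$ and $\dstc(T)\le1$. Therefore
\[
p\le2e^{(\kappa-\kappa_0)\chi}\le2e^{-\kappa\chi^r}.
\]

\emph{Case $2\le d\le4$.} Here $T\le\chi^4$. Since $2\mu\ge(d+1)/6$, we have
\[
\ddet(T)\le\int_0^Tt^{-\mu}\,\dd t\le4\chi^{1-r},\qquad
\dstc(T)\le\int_0^Tt^{-(d+1)/6}\,\dd t\le6\chi^{2(1-r)/3}.
\]
Using $(1+2r)/3\ge\max\{1/3,r\}$, we obtain
\[
p\le2\chi^4\exp\big(-\tfrac16\kappa_0\chi^{(1+2r)/3}\big)
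\le2\chi^4e^{-\kappa_0\chi^{1/3}/12}\,e^{-\kappa_0\chi^r/12}\le Ce^{-\kappa_0\chi^r/12},
\]
with $C$ independent of $\chi$ and $r$. By \eqref{eq:root} this gives \eqref{eq:main} for small $\kappa$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:tail} also contains the bound $4T\exp(-\kappa_b\eta/(\sigma^2\ddet(T)^2))$ of \cite[Cor.~2.5]{BH}, for small $\kappa_b$. Indeed, $\dstc(T)\le C\ddet(T)^2$, and that bound is below one only if $\sigma^2\ddet(T)\le C\kappa_b\eta$. Integrating the tail of $Y_T$ in Theorem~\ref{thm:path} gives, for all $p\ge1$,
\[
\mathbb E\sup_{t\le\tau\wedge T}\|z(t)\|_{H^k}^{2p}\le C^p\Big[\|z_0\|_{H^k}^{2p}+\sigma^{4p}\ddet(T)^{2p}+\sigma^{2p}\dstc(T)^p\big(p^p+\log(T)^p\big)\Big].
\]
This is our counterpart of the moment bound \cite[Thm.~2.3]{BH}, from which the main theorem is derived there. That bound also includes three weighted time integrals of $(v,\theta)$. They play no part in our argument, and we do not estimate them.
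\end{remark}

\section{Convex Lyapunov functions}\label{sec:convex}

This section is deterministic and one-dimensional, and $\|\cdot\|$ denotes the norm of $L^2_x$. For $h\in H^2_x$ we write
\[
\mathcal A(h)=h''+c_0h'+f(\Phi_0+h)-f(\Phi_0).
\]

\begin{proposition}\label{prop:V}
There exist $\epsilon>0$ and functions $V_\pm\in C^3(L^2_x;\R)$, bounded together with their first three derivatives, such that
\begin{enumerate}
\item[\rm(i)] $V_\pm(0)=0$ and $DV_\pm(0)=\pm\langle\cdot,\psi\rangle$;
\item[\rm(ii)] $D^2V_\pm(h)\ge0$ for $\|h\|\le\epsilon$;
\item[\rm(iii)] $DV_\pm(h)[\mathcal A(h)]\le0$ for all $h\in H^2_x$ with $\|h\|+\|h\|_\infty\le\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to construct $V_\pm$ near zero. We can then multiply by a smooth cut-off function of $\|h\|^2$ and reduce $\epsilon$. The constants $C$ below do not depend on $\epsilon$.

\emph{Step 1: coordinates.} Put $\Phi_\theta=\Phi_0(\cdot+\theta)$ and $\psi_\theta=\psi(\cdot+\theta)$. The function $(h,\theta)\mapsto\langle\Phi_0+h-\Phi_\theta,\psi_\theta\rangle$ is $C^3$ on $L^2_x\times\R$, and its $\theta$-derivative at the origin is $-1$. The implicit function theorem gives $C^3$ maps $\theta=\theta(h)\in\R$ and $v=v(h)\in L^2_x$, defined near $h=0$ and vanishing there, with
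\[
\Phi_0+h=\Phi_\theta+v,\qquad\langle v,\psi_\theta\rangle=0.
\]
Differentiating these relations yields
\begin{equation}\label{eq:D}
D\theta(h)[w]=\frac{\langle w,\psi_\theta\rangle}{1-\langle v,\psi_\theta'\rangle},\qquad Dv(h)[w]=w-D\theta(h)[w]\,\Phi_\theta'.
\end{equation}
In particular, $D\theta(0)=\langle\cdot,\psi\rangle$ and $Dv(0)=P^\perp$.

\emph{Step 2: the flow in these coordinates.} Let $h$ be as in (iii), with $\epsilon$ small, and let a dot denote the derivative at $h$ in the direction $\mathcal A(h)$. We have $v\in H^2_x$ and $|\theta|+\|v\|+\|v\|_\infty\le C\epsilon$. Since $\Phi_\theta$ solves the travelling wave equation,
\[
\mathcal A(h)=\mathcal L_\theta v+\rho,\qquad \mathcal L_\theta=\partial_x^2+c_0\partial_x+Df(\Phi_\theta),\qquad|\rho|\le C|v|^2\ \text{pointwise}.
\]
Translation invariance gives $\langle\mathcal L_\theta v,\psi_\theta\rangle=0$, and clearly $\|(\mathcal L_\theta-\Ltw)v\|\le C|\theta|\|v\|$. Hence \eqref{eq:D} implies
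\begin{equation}\label{eq:dots}
|\dot\theta|\le C\|v\|^2,\qquad\|\dot v-\Ltw v\|\le C\epsilon\|v\|.
\end{equation}
Moreover $|\langle v,\psi\rangle|=|\langle v,\psi-\psi_\theta\rangle|\le C\epsilon\|v\|$, so that $\|P^\perp v\|\ge\frac12\|v\|$.

\emph{Step 3: a strictly convex Lyapunov function.} Let $b=\|Df(\Phi_0)\|_\infty$, so that $\langle\Ltw v,v\rangle\le b\|v\|^2$. By \eqref{eq:gap}, Lyapunov's quadratic form
\[
[w_1,w_2]=\langle w_1,w_2\rangle+8(b+1)\int_0^\infty\langle\Stw(t)P^\perp w_1,\Stw(t)P^\perp w_2\rangle\,\dd t
\]
is an equivalent inner product on $L^2_x$. Integrating $\frac{\dd}{\dd t}\|\Stw(t)P^\perp v\|^2$ over $(0,\infty)$, we find
\[
2[\Ltw v,v]=2\langle\Ltw v,v\rangle-8(b+1)\|P^\perp v\|^2\le-2\|v\|^2.
\]
By \eqref{eq:dots}, the function $U(h)=\theta^2+[v,v]$ therefore satisfies
\begin{equation}\label{eq:Udot}
\dot U=2\theta\dot\theta+2[\dot v,v]\le(C\epsilon-2)\|v\|^2\le-\|v\|^2.
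\end{equation}
We also have $U(0)=0$ and $DU(0)=0$. Since $w=\langle w,\psi\rangle\Phi_0'+P^\perp w$,
\[
D^2U(0)[w,w]=2\langle w,\psi\rangle^2+2[P^\perp w,P^\perp w]\ge2c\|w\|^2.
\]
By continuity, $D^2U(h)[w,w]\ge c\|w\|^2$ and $|D^2\theta(h)[w,w]|\le C\|w\|^2$ for $\|h\|\le\epsilon$.

Now set
\[
V_\pm=\pm\theta+\Lambda U.
\]
Property (i) is clear. For a large constant $\Lambda$, the last two inequalities give (ii), while \eqref{eq:dots} and \eqref{eq:Udot} give $\dot V_\pm\le(C-\Lambda)\|v\|^2\le0$, which is (iii).
\end{proof}

From (i), (ii) and the bounds on the derivatives we obtain, for $\|h\|\le\epsilon$,
\begin{equation}\label{eq:Vbounds}
\pm\langle h,\psi\rangle\le V_\pm(h),\qquad|V_\pm(h)|\le C\|h\|,\qquad\big|DV_\pm(h)[w]\mp\langle w,\psi\rangle\big|\le C\|h\|\|w\|.
\end{equation}

\section{Evolution of the perturbation}\label{sec:evol}

We write $z(t,y)\in L^2_x$ for the cross-section of $z(t)$ at $y$, and $V_\pm(z(t))$ for the function $y\mapsto V_\pm(z(t,y))$. By \eqref{eq:sob} we can take $\delta$ so small that
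\begin{equation}\label{eq:small}
\|z(t,y)\|_{L^2_x}+\|z(t,y)\|_{L^\infty_x}\le\epsilon\qquad\text{for all }t\le\tau,\ y\in\R^{d-1}.
\end{equation}
The constants $C$ do not depend on $\delta$. We assume $\|z_0\|_{H^k}<\delta$, so that $\tau>0$. Put $G_j(t)=1_{t\le\tau}G(t,z(t))\xi_j$ and define
\[
q(t,y)=\sum_j\|G_j(t,y)\|_{L^2_x}^2,\qquad[B_\pm(t)\xi_j](y)=DV_\pm(z(t,y))[G_j(t,y)],
\]
together with the stochastic convolutions
\[
\mathcal E_\pm(t)=\int_0^tS_H(t-s)B_\pm(s)\,\dd W^Q_s.
\]
The goal of this section is the following bound for the neutral mode $a(t,y)=\langle z(t,y),\psi\rangle$.

\begin{proposition}\label{prop:a}
Almost surely, for all finite $t\le\tau$,
\[
\|a(t)\|_{L^2_y}\le C\Big[\|z_0\|_{L^2}+\sigma^2\ddet(t)+\sigma\|\mathcal E_+(t)\|_{L^2_y}+\sigma\|\mathcal E_-(t)\|_{L^2_y}\Big].
\]
\end{proposition}

\begin{lemma}\label{lem:decay}
For all $s,t\ge0$ we have
\[
\|S_H(t)q(s)\|_{L^2_y}+\|S_H(t)B_\pm(s)\|_{HS(L^2_y)}\le C(1+t)^{-\mu}.
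\]
\end{lemma}

\begin{proof}
By (HgQ) we have $\sum_j\|G_j\|_{H^k}^2\le C$. Thus $q$ is bounded in $L^1_y$, and by \eqref{eq:sob} also in $L^\infty_y$, hence in $L^2_y$. Next, \eqref{eq:Vbounds} and the Cauchy--Schwarz inequality in $y$ give
\[
\|B_\pm\xi_j\|_{L^2_y}\le C\|G_j\|_{L^2},\qquad\|B_\pm\xi_j\|_{L^1_y}\le\|G_j^\top\psi\|_{L^1}+C\|z\|_{L^2}\|G_j\|_{L^2}.
\]
The squares of these quantities have bounded sums over $j$, by (HgQ) and (H$L^1$) with $\gamma=c_0s$. The claim follows from \eqref{eq:heat}.
\end{proof}

\begin{lemma}[comparison]\label{lem:comp}
Almost surely, for all finite $t\le\tau$, the inequality
\begin{equation}\label{eq:comp}
V_\pm(z(t))\le S_H(t)V_\pm(z_0)+C\sigma^2\int_0^tS_H(t-s)q(s)\,\dd s+\sigma\mathcal E_\pm(t)
\end{equation}
holds almost everywhere on $\R^{d-1}$.
\end{lemma}

\begin{proof}
We drop the subscript $\pm$ and write $(\cdot,\cdot)$ for the inner product of $L^2_y$. Fix $t>0$ and $0\le\varphi\in C_c^\infty(\R^{d-1})$, and put $\varphi_s=S_H(t-s)\varphi\ge0$. Consider the functional
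\[
(s,w)\mapsto\int_{\R^{d-1}}V(w(y))\,\varphi_s(y)\,\dd y\qquad\text{on }[0,t]\times H^{k-1}.
\]
The maps $w\mapsto w(y)$ from $H^{k-1}$ to $L^2_x$ are bounded uniformly in $y$ by \eqref{eq:sob}, the function $V$ has three bounded derivatives, and $s\mapsto\varphi_s$ is smooth in $L^1_y$. So the functional is of class $C^{1,2}$ with uniformly continuous derivatives, and It\^o's formula \cite[Thm.~4.32]{DPZ} applies to \eqref{eq:z}.

For almost every $s$ we have $z(s)\in H^{k+1}$ by \eqref{eq:reg}. For such $s$, \eqref{eq:sob} shows that $z(s,y)\in H^2_x$ for all $y$ and that $V(z(s))\in C_b^2(\R^{d-1})$. We may thus integrate by parts in the term containing $\partial_s\varphi_s=-\Delta_y\varphi_s$. On the event $\{t\le\tau\}$ we obtain
\[
(V(z(t)),\varphi)=(V(z_0),\varphi_0)+\int_0^t(\mathcal R(s),\varphi_s)\,\dd s+\sigma\int_0^t(B(s)\,\dd W^Q_s,\varphi_s),
\]
where
\[
\mathcal R=DV(z)[\mathcal A(z)]+\Big\{DV(z)[\Delta_yz]-\Delta_yV(z)\Big\}+\frac{\sigma^2}2\sum_jD^2V(z)[G_j,G_j].
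\]
By the chain rule, the term in braces equals $-\sum_iD^2V(z)[\partial_{y_i}z,\partial_{y_i}z]$. In view of \eqref{eq:small}, the first two terms of $\mathcal R$ are non-positive by Proposition~\ref{prop:V}. Hence $\mathcal R\le C\sigma^2q$.

As $S_H$ is self-adjoint and $\varphi_s\ge0$, this proves \eqref{eq:comp} tested against $\varphi$, almost surely on $\{t\le\tau\}$. Let $t$ range over the rationals and $\varphi$ over a countable dense subset of the non-negative functions in $L^2_y$. Both sides of \eqref{eq:comp} are continuous in $t$ with values in $L^2_y$ (for $\mathcal E$ see \S\ref{sec:max}), so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a}]
Denote the right-hand side of \eqref{eq:comp} by $R_\pm$. By \eqref{eq:Vbounds} and Lemma~\ref{lem:comp} we have $\pm a\le V_\pm(z)\le R_\pm$, and hence $|a|\le|R_+|+|R_-|$. Take $L^2_y$-norms, and use Lemma~\ref{lem:decay} and $\|S_H(t)V_\pm(z_0)\|_{L^2_y}\le C\|z_0\|_{L^2}$.
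\end{proof}

\section{Supremum bounds for stochastic convolutions}\label{sec:sup}

One estimate covers all the stochastic terms. It rests on the familiar splitting of time into unit intervals, which is also used in \cite[\S5.1]{BH}.

\begin{lemma}\label{lem:sup}
Let $S$ be a $C_0$-semigroup of contractions on a separable Hilbert space $\mathcal H$. Let $B$ be a progressively measurable process with $\|S(t)B(s)\|_{HS(\mathcal H)}\le b(1+t)^{-\mu}$ for all $s,t\ge0$. Then $X(t)=\int_0^tS(t-s)B(s)\,\dd W^Q_s$ satisfies
\[
\mathbb P\Big(\sup_{t\le T}\|X(t)\|_{\mathcal H}>\lambda\,b\,\dstc(T)^{1/2}\Big)\le12\,Te^{-c\lambda^2}\qquad\text{for all }T\ge1,\ \lambda>0.
\]
\end{lemma}

\begin{proof}
For an integer $0\le i\le T$ and $t\in[i,i+1]$ we have
\[
\|X(t)\|_{\mathcal H}\le\Big\|\int_0^iS(i-s)B(s)\,\dd W^Q_s\Big\|_{\mathcal H}+\Big\|\int_i^tS(t-s)B(s)\,\dd W^Q_s\Big\|_{\mathcal H}.
\]
To the first term we apply \eqref{eq:max} with the identity semigroup, noting that
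\[
\int_0^i\|S(i-s)B(s)\|_{HS(\mathcal H)}^2\,\dd s\le b^2\dstc(T).
\]
To the supremum of the second term we apply \eqref{eq:max} with the semigroup $S$, noting that $\int_i^{i+1}\|B(s)\|^2_{HS(\mathcal H)}\,\dd s\le b^2\le Cb^2\dstc(T)$. Each exceeds $\frac12\lambda b\,\dstc(T)^{1/2}$ with probability at most $3e^{-c\lambda^2}$, and there are at most $2T$ values of $i$.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}

It remains to pass from the neutral mode to the full $H^k$-norm. We subtract a damped stochastic convolution and argue pathwise.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $A=\Delta+c_0\partial_x-1$ and define
\begin{gather*}
Z(t)=\int_0^te^{(t-s)A}1_{s\le\tau}G(s,z(s))\,\dd W^Q_s,\\
\mathcal S=\sup_{t\le T}\Big[\|Z(t)\|_{H^k}+\|\mathcal E_+(t)\|_{L^2_y}+\|\mathcal E_-(t)\|_{L^2_y}\Big].
\end{gather*}
Lemma~\ref{lem:sup} applies to $Z$ by (HgQ) and \eqref{eq:A}, and to $\mathcal E_\pm$ by Lemma~\ref{lem:decay}. Hence $\mathcal S=C\dstc(T)^{1/2}Y_T$, where $\mathbb P(Y_T>\lambda)\le36\,Te^{-\lambda^2}$. Writing
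\[
M_m=\sup_{t\le\tau\wedge T}\|z(t)\|_{H^m},\qquad E=\|z_0\|_{H^k}+\sigma^2\ddet(T)+\sigma\mathcal S,
\]
we must show that $M_k\le CE$. Note that $M_k\le\delta$.

\emph{Step 1: smoothing.} For $t\le\tau$ the mild form of \eqref{eq:z} is
\begin{equation}\label{eq:mild}
z(t)=e^{tA}z_0+\int_0^te^{(t-s)A}\big[z(s)+F(z(s))\big]\,\dd s+\sigma Z(t).
\end{equation}
By \eqref{eq:F} and \eqref{eq:A} this gives $M_k\le E+CM_{k-1}$. The interpolation inequality $M_{k-1}\le CM_0^{1/k}M_k^{1-1/k}$ and Young's inequality then yield
\begin{equation}\label{eq:Mk}
M_k\le C(E+M_0).
\end{equation}

\emph{Step 2: the damped modes.} By \eqref{eq:mild}, the function $w=z-\sigma Z$ is a mild solution of $\partial_tw=Aw+z+F(z)$ for $t\le\tau$. Moving a bounded linear term, we can write this equation as
\[
\partial_tw=(\Ltw+\Delta_y)w+\sigma\big(I+Df(\Phi_0)\big)Z+\big[F(z)-Df(\Phi_0)z\big],\qquad w(0)=z_0.
\]
The last bracket has $L^2$-norm at most $C\|z\|_{L^\infty}\|z\|_{L^2}\le C\delta M_k$. The semigroup of $\Ltw+\Delta_y$ is $S_H(t)\Stw(t)$, and it commutes with $P^\perp$ acting on each cross-section. By \eqref{eq:gap}, we have $\|S_H(t)\Stw(t)P^\perp\|_{L^2\to L^2}\le Ce^{-\beta t}$. Duhamel's formula therefore gives
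\[
\|P^\perp w(t)\|_{L^2}\le C(E+\delta M_k)\qquad\text{for }t\le\tau\wedge T.
\]

\emph{Step 3: conclusion.} We have $z=a\Phi_0'+P^\perp w+\sigma P^\perp Z$, and Proposition~\ref{prop:a} gives $\|a(t)\|_{L^2_y}\le CE$ for $t\le\tau\wedge T$. Thus $M_0\le C(E+\delta M_k)$, and \eqref{eq:Mk} becomes $M_k\le CE+C\delta M_k$. Since $C$ does not depend on $\delta$, we can choose $\delta$ with $C\delta\le\frac12$. This proves \eqref{eq:path}.
\end{proof}

\appendix
\section{Preliminary estimates}\label{sec:app}

\subsection{Sobolev inequalities}

Since $k-1>d/2$, Sobolev's theorem, applied to scalar and to $L^2_x$-valued functions, gives the continuous embeddings
\begin{equation}\label{eq:sob}
H^{k-1}\subset C_b(\R^d)\cap C_b(\R^{d-1};L^2_x),\qquad H^{k+1}\subset C_b^2(\R^{d-1};L^2_x)\cap C_b(\R^{d-1};H^2_x).
\end{equation}
Let $m\in\{k-1,k\}$. By Moser's inequalities \cite[Ch.~13, \S3]{Tay}, the space $H^m$ is an algebra, and $z\mapsto Df(\Phi_0+z)-Df(\Phi_0)$ maps bounded sets of $H^m$ to bounded sets of $H^m$. As $Df(\Phi_0)\in C_b^k$, the fundamental theorem of calculus gives
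\begin{equation}\label{eq:F}
\|F(z_1)-F(z_2)\|_{H^m}\le C\|z_1-z_2\|_{H^m}\qquad\text{for }\|z_1\|_{H^k},\|z_2\|_{H^k}\le1.
\end{equation}
To compare initial conditions in \S\ref{sec:intro} we used the bound
\begin{equation}\label{eq:shift}
\|\Phi_0(x-\theta(y))-\Phi_0(x)\|_{H^k}\le C\|\theta\|_{H^k_y}\qquad\text{for }\|\theta\|_{H^k_y}\le1.
\end{equation}
Here each pure $x$-derivative of the difference has $L^2_x$-norm at most $C|\theta(y)|$. Every other derivative is a sum of terms $\pm\Phi_0^{(i)}(x-\theta)\,\partial^{\alpha_1}\theta\cdots\partial^{\alpha_l}\theta$ with $i,l\ge1$ and $\sum_j|\alpha_j|\le k$. Integrating first in $x$ and then applying Moser's product inequality in $y$ proves \eqref{eq:shift}.

\subsection{Semigroup bounds}

The operator $\Ltw$ is sectorial, so (HTw) implies \cite[\S1.5]{Hen} that
\begin{equation}\label{eq:gap}
\|\Stw(t)P^\perp\|_{L^2_x\to L^2_x}\le Ce^{-\beta t}.
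\end{equation}
The heat semigroup $S_H$ is positive, self-adjoint and contractive on $L^2_y$, and its kernel has $L^2_y$-norm $Ct^{-\mu}$. Hence
\begin{equation}\label{eq:heat}
\|S_H(t)w\|_{L^2_y}\le C(1+t)^{-\mu}\big[\|w\|_{L^1_y}+\|w\|_{L^2_y}\big].
\end{equation}
For $A=\Delta+c_0\partial_x-1$, the Fourier transform gives
\begin{equation}\label{eq:A}
\|e^{tA}\|_{H^k\to H^k}\le e^{-t},\qquad\|e^{tA}\|_{H^{k-1}\to H^k}\le C(1+t^{-1/2})e^{-t}.
\end{equation}

\subsection{Stochastic convolutions}\label{sec:max}

We use the following standard maximal inequality; see \cite{HS} and \cite[\S4]{vNV}. Let $S$ be a $C_0$-semigroup of contractions on a separable Hilbert space $\mathcal H$. Let $B$ be progressively measurable, with $\int_0^T\|B(s)\|_{HS(\mathcal H)}^2\,\dd s\le b^2$ almost surely. Then the stochastic convolution has a continuous version, and there is a universal constant $c>0$ such that
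\begin{equation}\label{eq:max}
\mathbb P\Big(\sup_{t\le T}\Big\|\int_0^tS(t-s)B(s)\,\dd W^Q_s\Big\|_{\mathcal H}>\lambda b\Big)\le3e^{-c\lambda^2}\qquad\text{for all }\lambda>0.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AM} Z.~P. Adams and J.~MacLaurin, The isochronal phase of stochastic PDE and integral equations: metastability and other properties, \emph{J. Differential Equations} \textbf{414} (2025); arXiv:2210.10681.

\bibitem{BH} M.~van den Bosch and H.~J. Hupkes, Local phase tracking and metastability of planar waves in stochastic reaction-diffusion systems, arXiv:2504.09350 (2025).

\bibitem{CCS} K.~N. Chueh, C.~C. Conley and J.~A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} \textbf{26} (1977), 373--392.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

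\bibitem{HH} C.~H.~S. Hamster and H.~J. Hupkes, Stability of traveling waves on exponentially long timescales in stochastic reaction-diffusion equations, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{19} (2020), 2469--2499.

\bibitem{HS} E.~Hausenblas and J.~Seidler, A note on maximal inequality for stochastic convolutions, \emph{Czechoslovak Math. J.} \textbf{51} (2001), 785--790.

\bibitem{Hen} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{IM} J.~Inglis and J.~MacLaurin, A general framework for stochastic traveling waves and patterns, with application to neural field equations, \emph{SIAM J. Appl. Dyn. Syst.} \textbf{15} (2016), 195--234.

\bibitem{Kap} T.~Kapitula, Multidimensional stability of planar travelling waves, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 257--269.

\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

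\bibitem{MNT} H.~Matano, M.~Nara and M.~Taniguchi, Stability of planar waves in the Allen--Cahn equation, \emph{Comm. Partial Differential Equations} \textbf{34} (2009), 976--1002.

\bibitem{vNV} J.~van Neerven and M.~Veraar, Maximal estimates for stochastic convolutions in 2-smooth Banach spaces and applications to stochastic evolution equations, \emph{Philos. Trans. Roy. Soc. A} \textbf{378} (2020); arXiv:2006.08325.

\bibitem{dRvW} B.~de Rijk and J.~van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832 (2026).

\bibitem{Tay} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Wei} H.~F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, \emph{Rend. Mat.} (6) \textbf{8} (1975), 295--310.

\end{thebibliography}

\end{document}
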